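\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cal@K}{}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\title{A short derivation of Milton's approximation formula for
two-dimensional composites of two anisotropic phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milton showed, under three nondegeneracy assumptions, that the effective
conductivity of a mirror-symmetric planar composite of two anisotropic phases
can be uniformly approximated, as a function of the two phase tensors, by
rational functions of an explicit form. We give a short, self-contained proof
that needs none of the three assumptions. The problem is rewritten in terms of
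symmetric fields, replaced by a finite-dimensional one that is exact at finitely
many pairs of tensors, and perturbed once. The formula is then read off in an
orthonormal basis. The size of its matrices can be chosen independently of the
geometry.
\end{abstract}

\section{Introduction}

Consider a periodic medium in the plane, with a rectangular unit cell and
conductivity
\[
\sigma(x)=\chi(x)\sigma_1+[1-\chi(x)]\sigma_2,\qquad
\chi(-x_1,x_2)=\chi(x_1,x_2),
\]
where $\chi$ is a measurable indicator function. The $2\times2$ matrices
$\sigma_1,\sigma_2$ may be complex and need not be symmetric. Given
$c_2>c_1>0$, we let them range over the bounded set $\D=\D(c_1,c_2)$ of pairs
with
\begin{equation}\label{dom}
\operatorname{Re}(\bar v\cdot\sigma_iv)\ge c_1|v|^2,\qquad
|\sigma_iv|\le c_2|v|\qquad(v\in\mathbb C^2,\ i=1,2).
\end{equation}
Write $\langle\cdot\rangle$ for the cell average, and give the square integrable
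periodic vector fields the inner product $(g,h)=\langle\bar g\cdot h\rangle$.
By Fourier series, this space is the orthogonal sum of the constant fields
$\mathcal U$, the gradients $\mathcal E$ of periodic potentials, and the
divergence-free fields of mean zero
\[
\mathcal J=R\,\mathcal E,\qquad R=\bpm0&-1\\1&0\epm .
\]
The effective tensor $\sigma^*(\sigma_1,\sigma_2)$ is defined by
$\langle j\rangle=\sigma^*\langle e\rangle$, where
\begin{equation}\label{field}
j=\sigma e,\qquad e\in\mathcal U\oplus\mathcal E,\qquad
j\in\mathcal U\oplus\mathcal J .
\end{equation}

Milton \cite[Theorems 1 and 2]{M18} found a family of rational functions that
approximates $\sigma^*(\sigma_1,\sigma_2)$ arbitrarily closely on $\D$, subject to
his Assumptions 1, 2 and 3. Our purpose is to prove both theorems briefly and
without those assumptions. They are stated in Section~5, where we also correct
two sign slips in the printed formula.

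Three observations shorten the argument. First, when a field is written as a
pair of symmetric fields, the conductivity becomes a sum of four Kronecker
products, and no commutation relations have to be carried along (Section~3).
Second, all the effective resistivities that occur have a common Lipschitz
constant. A truncation therefore need only be exact at finitely many points of
$\D$, and such a truncation takes a few lines to construct (Appendix). Third,
all the nondegeneracy that is needed follows from the nonvanishing of two
determinants, which a single perturbation secures (Section~4).

\section{A review of earlier work}

For two isotropic phases, the study of $\sigma^*$ as an analytic function goes
back to Bergman \cite{B78}, and its integral representation was proved by Golden
and Papanicolaou \cite{GP83}. In two dimensions, hierarchical laminates
approximate every such function \cite{M86}. Clark and Milton \cite{CM94} obtained
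the corresponding result for conducting polycrystals, and a continued fraction
approximation for elastic polycrystals appears in \cite{M25}. Laminates do not
offer a route to the present theorem: a recent preprint of Bogdan \cite{B26} gives
a cell of four rectangles, filled with two anisotropic phases, whose function
is not a limit of laminate functions.

The only earlier proof known to us is that of \cite{M18}. There the Hilbert
space is truncated so as to preserve a series expansion to high order, with the
proof of convergence referred to \cite{CM94}. The operators are then written as
$4\times4$ block matrices, and the relations among them are solved for the
blocks. The assumptions exclude the eigenvalues $0$ and $1$ of a compressed
phase projection, and require two families of projected eigenfields to be
independent.

The formula itself, the splitting of fields by reflection, and the choice of
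eigenbasis in Section~4 are Milton's, and the abstract setting is a variant of
his subspace collections \cite[Chapter 29]{M02}. The basis \eqref{perp} is the
classical cosine--sine form for two subspaces; see Halmos \cite{H69}. Retaining
the solutions at sample parameter values is the standard device of interpolatory
model reduction \cite{BG14}, and the embedding in the Appendix is the one
familiar from Naimark's dilation theorem. None of these results is invoked
below. Beyond elementary linear algebra we use only the Lax--Milgram lemma and
the Cauchy--Binet formula.

Throughout, $\|\cdot\|$ is the Hilbert space or operator norm, and $M^T$ is the
adjoint of a real operator $M$. Real spaces and maps are complexified whenever
complex fields occur. For a $2\times2$ matrix $\tau$ we put
\[
\tau^\perp=R^T\tau R=\bpm\tau_{22}&-\tau_{21}\\-\tau_{12}&\tau_{11}\epm,\qquad
\tau\otimes M=\bpm\tau_{11}M&\tau_{12}M\\\tau_{21}M&\tau_{22}M\epm .
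\]

\section{The field equations for pairs of symmetric fields}

Call a field \emph{symmetric} if its first component is even in $x_1$ and its
second is odd, and \emph{antisymmetric} if the parities are reversed. These two
classes are the eigenspaces of the reflection
$h\mapsto(h_1(-x_1,x_2),-h_2(-x_1,x_2))$. They are orthogonal, and $R$ exchanges
them. Thus each field is uniquely $h=a+Rb$ with $a,b$ symmetric, and we identify
$h$ isometrically with the pair $[a,b]$.

Let $\K$ be the space of real symmetric fields, let $U=(1,0)^T$, and put
\[
\V=\K\cap(\mathcal U\oplus\mathcal E),\qquad
\W=\K\cap(\mathcal U\oplus\mathcal J).
\]
The reflection preserves $\mathcal U$, $\mathcal E$ and $\mathcal J$, and the
symmetric constant fields are the multiples of $U$. Hence, taking the complement
in $\K$,
\begin{equation}\label{W}
\W=\V^\perp\oplus\mathbb RU .
\end{equation}
For the same reason, $a+Rb$ lies in $\mathcal U\oplus\mathcal E$ exactly when
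$a$ and $Rb$ both do, that is, when $a\in\V$ and $b\in\W$. Applying this to $Rj$
as well as to $e$, we see that \eqref{field} becomes
\begin{equation}\label{pairs}
j=\sigma e,\qquad e\in\V\times\W,\qquad j\in\W\times\V .
\end{equation}
The mean of a field is
\begin{equation}\label{mean}
\langle h\rangle=N^Th,\qquad\text{where }Nv=[v_1U,v_2U]\text{ for }v\in\mathbb C^2 .
\end{equation}
To find the action of $\sigma$ on pairs, separate the even and odd parts of
$h=a+Rb$:
\[
h=\bpm a_1\\b_1\epm+R\bpm a_2\\b_2\epm,\qquad
\sigma h=\sigma(x)\bpm a_1\\b_1\epm+R\,\sigma(x)^\perp\bpm a_2\\b_2\epm .
\]
Since $\sigma(x)$ is even in $x_1$, the second formula is the same splitting of
$\sigma h$. So, on pairs,
\begin{equation}\label{kron}
\sigma=\sigma_1\otimes P_1+\sigma_1^\perp\otimes P_2
+\sigma_2\otimes P_3+\sigma_2^\perp\otimes P_4 .
\end{equation}
Here $P_1$ and $P_2$ retain the first and second components of a field in
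phase~1, and $P_3$ and $P_4$ do the same in phase~2.

These equations make sense for any \emph{collection}. By this we mean a real
Hilbert space $\K$, orthogonal projections $P_1,\dots,P_4$ with mutually
orthogonal ranges and sum $I$, a closed subspace $\V$, and a unit vector
$U\in\V$ with $P_2U=P_4U=0$. For a collection we take \eqref{W}, \eqref{mean}
and \eqref{kron} as definitions. Each of the four matrices in \eqref{kron} obeys
\eqref{dom}, so $\operatorname{Re}(h,\sigma h)\ge c_1\|h\|^2$ and
$\|\sigma\|\le c_2$.

Let $\Xi$ be the orthogonal projection onto $\V\times\W$. Its kernel consists of
the pairs in $\W\times\V$ with mean zero. Therefore $e\in\V\times\W$ solves
\eqref{pairs} with $\langle j\rangle=v$ exactly when $\Xi\sigma e=Nv$. By the
Lax--Milgram lemma, $\Xi\sigma\Xi$ has an inverse on $\V\times\W$, of norm at most
$1/c_1$. The solution thus exists and is unique, and $\langle e\rangle=rv$, where
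\begin{equation}\label{r}
r=N^T(\Xi\sigma\Xi)^{-1}N
\end{equation}
is the effective resistivity. The identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$
gives, on $\D$,
\begin{equation}\label{lip}
\|r(\sigma_1,\sigma_2)-r(\sigma_1',\sigma_2')\|
\le c_1^{-2}\max_i\|\sigma_i-\sigma_i'\| .
\end{equation}
Also, since $(e,j)=(e,Nv)$,
\[
c_1|v|^2\le c_1\|j\|^2\le c_1c_2^2\|e\|^2
\le c_2^2\operatorname{Re}(e,j)\le c_2^2|rv|\,|v| .
\]
Hence $\sigma^*=r^{-1}$ exists and
\begin{equation}\label{bound}
\|\sigma^*\|\le c_2^2/c_1 .
\end{equation}
The constants in \eqref{lip} and \eqref{bound} are the same for every collection.

\section{A finite-dimensional collection and its representation}

From now on $r$ and $\sigma^*$ belong to the given composite. Fix $\delta>0$ and
a finite set $\mathcal S\subset\D$, with $\ell$ elements, such that each point
of $\D$ is within $\delta$ of $\mathcal S$ in the distance
$\max_i\|\sigma_i-\sigma_i'\|$. Put $n=16\ell+1$. The Appendix constructs a
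collection whose resistivity $r_0$ equals $r$ on $\mathcal S$. Its space is
$(\mathbb R^n)^4$, its $P_i$ are the four coordinate projections, and its
subspace $\V_0$ has dimension $2n$. Call its unit vector $U_0$.

We first perturb this collection. Let $M_0$ be a $4n\times2n$ matrix whose
columns form a basis of $\V_0$, the first being $U_0$. For real $t$ set
\[
M_t=M_0+t\bpm I\\I\epm,\qquad \Lambda_t=M_t(M_t^TM_t)^{-1}M_t^T,
\]
where $I$ is the $2n\times2n$ identity. For small $t$ the matrix $M_t$ has full
rank, and $\Lambda_t$ projects onto its range $\V_t$. Its normalized first
column $U_t$ still satisfies $P_2U_t=P_4U_t=0$, so we again have a collection.
In it
\[
\Xi_t=\operatorname{diag}(\Lambda_t,\,I-\Lambda_t+U_tU_t^T),\qquad
r_t=N_t^T(\Xi_t\sigma\Xi_t+I-\Xi_t)^{-1}N_t ,
\]
so $r_t\to r_0$ at each point of $\D$ as $t\to0$.

Let $C_t$ be the upper right $2n\times2n$ block of $\Lambda_t$, and let $C_t'$ be
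the leading $n\times n$ block of $C_t$. The matrix $\Lambda_t$ is rational in
$t$ and is unchanged on replacing $M_t$ by $M_t/t$. Consequently
\[
\Lambda_t\to\frac12\bpm I&I\\I&I\epm\qquad\text{as }t\to\infty ,
\]
and the rational function $\det C_t\det C_t'$ has only finitely many zeros. We
can therefore fix a small $t$ for which $C_t$ and $C_t'$ are invertible and
$\|r_t-r\|\le\delta/c_1^2$ on $\mathcal S$. Applying \eqref{lip} to both
collections, and then \eqref{bound} to
$\sigma^*-r_t^{-1}=\sigma^*(r_t-r)r_t^{-1}$, we obtain
\begin{equation}\label{err}
\|r-r_t\|\le3\delta/c_1^2,\qquad
\|\sigma^*-r_t^{-1}\|\le3\delta(c_2/c_1)^4\qquad\text{on all of }\D .
\end{equation}

It remains to compute $r_t$. Take an orthonormal basis of $\V_t$ that
diagonalizes the quadratic form of $P_3+P_4$, and arrange it as the columns of
\[
G=\bpm F\\F'\epm,\qquad F=\bpm G_1\\G_2\epm,\qquad F'=\bpm G_3\\G_4\epm,
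\]
where each $G_i$ is $n\times2n$. Then
\[
Z_1=F'^TF'=\operatorname{diag}(\rho_1,\dots,\rho_{2n}),\qquad Z_2=F^TF=I-Z_1 .
\]
Since $\Lambda_t=GG^T$, we have $C_t=FF'^T$ and $C_t'=G_1G_3^T$. The first of
these shows that $F$ and $F'$ are invertible, so $0<\rho_i<1$. For the second,
the Cauchy--Binet formula reads
\[
0\ne\det(G_1G_3^T)=\sum_{J}\det G_1[J]\,\det G_3[J],
\]
where $J$ runs over the sets of $n$ columns. Some term is nonzero, and we
reorder the basis so that its columns come first. We also change the signs of
basis vectors so that $U_t=G\beta$ with all $\beta_i\ge0$. Now
\begin{equation}\label{K}
G_1=S_1K_1,\qquad G_3=S_2K_2,\qquad K_1=(I\ \ H_1),\qquad K_2=(I\ \ H_2),
\end{equation}
where $S_1,S_2,H_1,H_2$ are real $n\times n$ matrices and $S_1,S_2$ are
invertible.

Put $Y_1=G_1^TG_1$ and $Y_3=G_3^TG_3$. As $F$ is invertible, $FZ_2^{-1}F^T=I$,
and so $G_1Z_2^{-1}G_1^T=I$. Hence $Y_1=G_1^T(G_1Z_2^{-1}G_1^T)^{-1}G_1$, and
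$S_1$ cancels from this expression. The same reasoning applies to $F'$, giving
\begin{equation}\label{Y}
Y_1=K_1^T(K_1Z_2^{-1}K_1^T)^{-1}K_1,\qquad
Y_3=K_2^T(K_2Z_1^{-1}K_2^T)^{-1}K_2 .
\end{equation}
Finally, $P_2U_t=P_4U_t=0$ says that $G_2\beta=G_4\beta=0$. Thus
$Z_2\beta=Y_1\beta$ lies in the range of $K_1^T$, and $Z_1\beta=Y_3\beta$ lies
in the range of $K_2^T$. Written out, these are the constraints
\begin{equation}\label{H}
H_1^T\big((1-\rho_i)\beta_i\big)_{i\le n}=\big((1-\rho_i)\beta_i\big)_{i>n},\qquad
H_2^T(\rho_i\beta_i)_{i\le n}=(\rho_i\beta_i)_{i>n}.
\end{equation}

\section{The approximation formula for the effective conductivity function}

Let $Q=Z_1^{1/2}Z_2^{-1/2}$ and
\begin{equation}\label{perp}
\widetilde G=\bpm-FQ\\F'Q^{-1}\epm .
\end{equation}
Then $G^T\widetilde G=-Z_2Q+Z_1Q^{-1}=0$ and
$\widetilde G^T\widetilde G=Z_1+Z_2=I$, so the columns of $\widetilde G$ form an
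orthonormal basis of $\V_t^\perp$. Therefore
\[
w=(p,q,s)\longmapsto[Gp,\ \widetilde Gq+sG\beta],\qquad
p,q\in\mathbb C^{2n},\ s\in\mathbb C,
\]
gives orthonormal coordinates on the range of $\Xi_t$. Define
\[
T_1=\bpm I&0&0\\0&-Q&\beta\epm,\qquad
T_2=\bpm I&0&0\\0&Q^{-1}&\beta\epm,\qquad
B=\bpm\beta&0\\0&0\\0&1\epm .
\]
In these coordinates $N_t$ has the matrix $B$. The part of the above pair in the
range of $P_i$ is $\operatorname{diag}(G_i,G_i)T_1w$ for $i=1,2$, and
$\operatorname{diag}(G_i,G_i)T_2w$ for $i=3,4$. Since $G_2^TG_2=Z_2-Y_1$ and
$G_4^TG_4=Z_1-Y_3$, formula \eqref{kron} shows that $\Xi_t\sigma\Xi_t$ has the
matrix
\begin{equation}\label{A}
\begin{split}
A={}&T_1^T\big[\sigma_1\otimes Y_1+\sigma_1^\perp\otimes(Z_2-Y_1)\big]T_1\\
&+T_2^T\big[\sigma_2\otimes Y_3+\sigma_2^\perp\otimes(Z_1-Y_3)\big]T_2 .
\end{split}
\end{equation}
By \eqref{r}, $r_t=B^TA^{-1}B$. Choosing $\delta$ so that both bounds in
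\eqref{err} are at most $\varepsilon$, we have proved the following result. It
is Theorem~2 of \cite{M18}, with $m=4n$ and $n_1=n_2=n$, and with its
assumptions removed.

\begin{theorem}
Given $c_2>c_1>0$ and $\varepsilon>0$, there is an integer $n$ with the following
property. For every geometry $\chi$ as in Section~1 there exist
\begin{itemize}
\item positive definite diagonal $2n\times2n$ matrices
$Z_1=\operatorname{diag}(\rho_i)$ and $Z_2=I-Z_1$,
\item a unit vector $\beta\in\mathbb R^{2n}$ with nonnegative entries,
\item real $n\times n$ matrices $H_1$ and $H_2$ satisfying \eqref{H},
\end{itemize}
such that, with $K_i=(I\ \ H_i)$ and with $Y_1,Y_3,A$ given by \eqref{Y} and
\eqref{A}, the matrices $A$ and $B^TA^{-1}B$ are invertible and
\[
\big\|(\sigma^*)^{-1}-B^TA^{-1}B\big\|\le\varepsilon,\qquad
\big\|\sigma^*-(B^TA^{-1}B)^{-1}\big\|\le\varepsilon
\]
for all $(\sigma_1,\sigma_2)\in\D(c_1,c_2)$.
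\end{theorem}

Suppose now that $\sigma_1=\operatorname{diag}(\lambda_1,\lambda_2)$ and
$\sigma_2=\lambda_3I$. Then \eqref{kron} does not couple the two members of a
pair. So $r$ and $r_t$ are diagonal, and the first diagonal block of $A$, namely
$\lambda_1Y_1+\lambda_2(Z_2-Y_1)+\lambda_3Z_1$, decouples from the rest. This
gives Theorem~1 of \cite{M18}, again without assumptions.

\begin{theorem}
With the same parameters, whenever $\operatorname{Re}\lambda_i\ge c_1$ and
$|\lambda_i|\le c_2$ for $i=1,2,3$, the quantity
\[
\beta\cdot\big(Z_2\lambda_2+Z_1\lambda_3+Y_1(\lambda_1-\lambda_2)\big)^{-1}\beta
\]
is within $\varepsilon$ of $1/\sigma_{11}^*(\lambda_1,\lambda_2,\lambda_3)$, and
its reciprocal is within $\varepsilon$ of
$\sigma_{11}^*(\lambda_1,\lambda_2,\lambda_3)$.
\end{theorem}

To compare \eqref{A} with the longer expression in Section~5 of \cite{M18}, put
\[
Y_2=Z_1-QY_1Q,\qquad Y_4=Z_2-Q^{-1}Y_3Q^{-1},\qquad X=Q^{-1}Y_2Q^{-1}=Z_2-Y_1 .
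\]
The first term of \eqref{A} multiplies out to
\begin{align*}
&\sigma_{1,11}\bpm Y_1&0&0\\0&Y_2&-Y_2Q^{-1}\beta\\
0&-\beta^TQ^{-1}Y_2&\beta^TX\beta\epm
+\sigma_{1,22}\bpm X&0&0\\0&QY_1Q&-QY_1\beta\\
0&-\beta^TY_1Q&\beta^TY_1\beta\epm\\
&-\sigma_{1,12}\bpm0&Y_1Q&-Y_1\beta\\-Y_2Q^{-1}&0&0\\\beta^TX&0&0\epm
+\sigma_{1,21}\bpm0&Q^{-1}Y_2&-X\beta\\-QY_1&0&0\\\beta^TY_1&0&0\epm .
\end{align*}
These four matrices are Milton's $\Xi P_1\Xi$, $\Xi P_2\Xi$, $\Xi P_1R_\perp\Xi$
and $\Xi P_2R_\perp\Xi$, where $R_\perp=R$. The second term of \eqref{A} results
from replacing $(\sigma_1,Y_1,Y_2,Q)$ by $(\sigma_2,Y_3,Y_4,-Q^{-1})$. This agrees
with the arXiv text of \cite{M18} except for two signs, both of which have to be
corrected there.
\begin{enumerate}
\item[(i)] The phase 2 matrices are printed with $Q^{-1}$ in place of $-Q^{-1}$.
With that sign the matrices given for $P_1,\dots,P_4$ do not sum to the identity:
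the upper right block of their sum is $2(Z_1Z_2)^{1/2}$.
\item[(ii)] The four terms containing $R_\perp$ are printed with the opposite
signs. But $P_1R_\perp=\chi\left(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\right)$,
so its coefficient in $\sigma$ is $-\sigma_{1,12}$, and similarly for the other
three.
\end{enumerate}
We have also taken $Q$ and $Z_2$ as they are defined in the body of \cite{M18};
both are misprinted in the statement of its Theorem~2.

Our value of $n$ is surely far from economical. As in \cite{M18}, it is not
claimed that the approximating function is itself the effective tensor of a
geometry, and the proof does not decide which parameters arise in that way.

\section{The corresponding formula for coupled field problems}

Suppose there are $k$ potentials, and that the phases have $2k\times2k$ tensors
$L_1,L_2$ obeying \eqref{dom} on $\mathbb C^{2k}$, with $2\times2$ blocks
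$\sigma_1^{(\mu\nu)},\sigma_2^{(\mu\nu)}$. A field is now a $k$-tuple of pairs,
and the $(\mu,\nu)$ block of the constitutive operator is \eqref{kron} formed
from these blocks. On the range of each $P_i$ this operator acts as $L_1$, $L_2$
or an orthogonal conjugate of one of them, so \eqref{lip} and \eqref{bound}
persist. In the Appendix there are $2k$ loadings, each contributing $4k$
symmetric fields, so we take $n=16k^2\ell+1$. Nothing else changes. Hence
Theorem~1 holds for the effective tensor $L^*$, with $B$ replaced by
$\operatorname{diag}(B,\dots,B)$, and $A$ by the $k\times k$ block matrix whose
$(\mu,\nu)$ block is \eqref{A} evaluated at
$(\sigma_1^{(\mu\nu)},\sigma_2^{(\mu\nu)})$.

\appendix
\section{Appendix: Truncation by interpolation}

Here we construct the collection used at the start of Section~4. For each of the
$\ell$ points of $\mathcal S$, solve \eqref{pairs} in the given composite twice,
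with $\langle j\rangle=(1,0)^T$ and with $\langle j\rangle=(0,1)^T$. Each solution
$e,j$ consists of four complex symmetric fields. Let $\F\subset\K$ be the real
span of $U$ and the real and imaginary parts of all these fields. Then
$\dim\F\le16\ell+1=n$.

Each space $P_i\F$ has dimension at most $n$, so it admits a linear isometry
$\iota_i$ into $\mathbb R^n$. Together these give an isometry
\[
\iota:\ P_1\F\oplus\dots\oplus P_4\F\to(\mathbb R^n)^4,\qquad
\iota h=(\iota_1P_1h,\dots,\iota_4P_4h).
\]
Its domain contains $\F$, and it intertwines each $P_i$ with the $i$th coordinate
projection. The subspaces $\iota(\F\cap\V)$ and $\iota(\F\cap\V^\perp)$ are
orthogonal, and each has dimension at most $n$. So there is a subspace
$\V_0\subset\mathbb R^{4n}$ of dimension $2n$ that contains the first and is
orthogonal to the second. With $U_0=\iota U$ this defines a collection.

Since $U\in\F$, we have $\F\cap\W=(\F\cap\V^\perp)\oplus\mathbb RU$. Thus $\iota$
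maps $\F\cap\V$ into $\V_0$, and $\F\cap\W$ into
$\W_0=\V_0^\perp\oplus\mathbb RU_0$. Applied to both members of a pair, it also
intertwines the operators \eqref{kron} and preserves the means \eqref{mean}. It
therefore carries each of the chosen solutions of \eqref{pairs} to a solution in
the new collection, with the same $\langle e\rangle$ and $\langle j\rangle$.
By uniqueness, $r_0=r$ at every point of $\mathcal S$.

\end{document}
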